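# Minimum competitive equilibria with budgets in strongly polynomial time, for arbitrary utility functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Deng and Ghosh gave a strongly polynomial algorithm that decides whether a unit-demand market with budgets has a competitive equilibrium and finds the minimum one. It requires a *consistency* condition that ties the buyers' utility functions together. We remove this condition: each utility may be any continuous, strictly decreasing function up to its budget, given by value and inverse oracles. We also allow further discontinuities and replace unit demand by gross substitutes. The algorithm repeats a rationed auction and runs multiplicative weights at every price level simultaneously. The exact prices are recovered from medians of the buyers' marginal prices.

## 1. Results

### 1.1 Model and main theorem

There are $n\ge2$ buyers and a set $J$ of $m$ items, with prices in $[0,P]$. Buyer $i$'s utility for a bundle $S$ at prices $p$ is

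$$v_i(S)-\sum_{j\in S}c_{ij}(p_j).$$

The valuation $v_i:2^J\to\mathbb R$ satisfies gross substitutes (Section 2). Each *cost* $c_{ij}:[0,P]\to\mathbb R$ is strictly increasing. No relation between different costs is assumed.

For each item $j$, the input lists a partition of $[0,P]$ into *pieces*

$$[0,\beta_1],\ (\beta_1,\beta_2],\ \dots,\ (\beta_{k-1},P]$$

on each of which all the $c_{ij}$ are continuous. We allow $\beta_1=0$. Let $N$ be the total number of pieces. A budget for an item is a jump to a prohibitive cost.

Oracles return $v_i(S)$, and the value and inverse of the continuous extension of $c_{ij}$ to the closure of any piece. A *step* is an oracle call, an arithmetic operation or a comparison.

An *equilibrium* consists of prices in $[0,P]^J$ and disjoint utility-maximizing bundles, one per buyer, such that every item with a positive price is sold.

**Theorem 1.** A deterministic algorithm with $\mathrm{poly}(n,m,N)$ steps either correctly reports that there is no equilibrium, or returns a vector $p$ and a set $M\subseteq J$ with the following properties.

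1. Every equilibrium price vector $p'$ satisfies $p'\ge p$, and $p'_j>p_j$ for $j\in M$.
2. Given any $\varepsilon>0$, another $\mathrm{poly}(n,m)$ steps, independent of $\varepsilon$, produce an exact equilibrium with prices $q$ such that $q_j=p_j$ for $j\notin M$ and $p_j<q_j\le p_j+\varepsilon$ for $j\in M$.

There are finitely many allocations, so one of them occurs for arbitrarily small $\varepsilon$. Hence, whenever an equilibrium exists, so does a minimum equilibrium in the sense of [6]. In the notation of that paper, its prices are $p_j+$ on $M$ and $p_j$ elsewhere.

**Corollary 2.** Consider the unit-demand model of [6], where $u_{ij}$ is continuous and strictly decreasing up to the budget $b_{ij}$ and negative beyond it. Without any consistency assumption, the conclusions of Theorem 1 hold with $\mathrm{poly}(n,m)$ steps, given oracles for $u_{ij}$ and $u_{ij}^{-1}$. (If $b_{ij}=\infty$ and $u_{ij}$ stays positive, we also ask for its limit at infinity.)

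### 1.2 Previous results and what is new

| Work | Demand | Dependence on price | Jumps or budgets | Bound |
|---|---|---|---|---|
| Chen, Deng, Ghosh [6] | unit | consistent | yes | strongly polynomial |
| Alkan [2] | unit | explicit piecewise linear | no | polynomial |
| Dütting, Henzinger, Weber [10] | unit | explicit piecewise linear | yes | polynomial |
| Balkanski, En, Faenza [5] | gross substitutes | explicit piecewise linear | no | polynomial |
| Alaei, Jain, Malekian [1] | unit | arbitrary | no | exponential |
| Aziz [4] | unit | arbitrary | no | polynomially many queries |
| **This paper** | **gross substitutes** | **arbitrary** | **yes** | **strongly polynomial** |

The output of [10] is a bidder-optimal envy-free outcome. The same authors treat general utilities in [9], with an algorithm exponential in the number of items. For continuous utilities, the existence of equilibria is well known [7, 11].

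The closest result is that of Aziz [4], from November 2026. It finds minimum equilibrium prices for arbitrary continuous unit-demand utilities, using $O(n^5\log n)$ queries for the underlying $n\times n$ problem. That bound counts queries only: the algorithm filters a pool of all $n!$ assignments.

Theorem 1 bounds the *total computation*. To my knowledge this is new for arbitrary utilities even with unit demand and no budgets. The theorem also covers budgets and multi-item demand together, an extension left open in [6].

The result has three limits.

- The polynomial is large. In the setting of [4], we use more queries than [4] does.
- Budgets are per item, as in [6]. A budget on total spending makes equilibrium computation NP-hard [5].
- When $M\neq\emptyset$, the allocation returned may depend on $\varepsilon$. Section 6 shows that this is unavoidable without consistency.

### 1.3 Method

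Fix a finite price grid for each item. An ascending auction finds a fractional allocation in which each item's price lies between two neighboring grid points. Each buyer gets a ration at the lower price and pays the higher price beyond it. She then reports an exact marginal price between the two. We add the reports to the grid, increase her weight at all price levels below her report, and repeat. Future rations are proportional to the weights.

The weights are step functions, so we can maintain them at all real price levels at once. The regret bound for multiplicative weights therefore holds at the unknown equilibrium price. It forces the largest of the buyers' median reports to equal that price exactly.

The auction follows the pattern of [8, 15], and the regret bound is standard [12]. Medians, and counting estimates on each side of the unknown solution, are also central in [4]. Section 5 adapts the marking procedure of [6] and gives an algorithmic analogue of the perturbation lemma of [3]. The new ingredient is rationing by weights that depend on the price level.

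## 2. Gross substitutes

Write $y(S)=\sum_{j\in S}y_j$ and $a_+=\max(a,0)$. Let $e_j$ be the unit vectors. The index $0$ means "no item", with $e_0=0$ and $y_0=0$. We identify a set $S$ with its indicator vector $\mathbf 1_S$.

A function $f:\mathbb Z^J\to\mathbb R\cup\{-\infty\}$ is *M♮-concave* if it has the following exchange property. Whenever $f(x)$ and $f(x')$ are finite and $x_j>x'_j$, there is an index $k$, with $k=0$ or $x_k<x'_k$, such that

$$f(x)+f(x')\le f(x-e_j+e_k)+f(x'+e_j-e_k).\tag{1}$$

For valuations, this is equivalent to gross substitutes [13]. If $x$ and $x'$ maximize $f$, so do both exchanged vectors. A set is *M♮-convex* if the function that is $0$ on it and $-\infty$ elsewhere is M♮-concave.

We use four published facts. The first three are in [17, Chapters 6 and 8].

- **(F1)** A point $x$ of the domain maximizes an M♮-concave function if no point $x-e_j+e_k$, with $j,k\in J\cup\{0\}$, is better.
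- **(F2)** Separable concave functions are M♮-concave, and adding one preserves M♮-concavity. The sup-convolution of M♮-concave functions with bounded domains is M♮-concave. In particular, Minkowski sums of finite M♮-convex sets are M♮-convex.
- **(F3)** If $f,g$ are M♮-concave and $x$ maximizes $f+g$ with finite value, there is $y\in\mathbb R^J$ such that $x$ maximizes both $f(x)-y\cdot x$ and $g(x)+y\cdot x$.
- **(F4)** Given gross substitutes valuations $f_1,\dots,f_r$ and concave functions $\varphi_j$, one can maximize $\sum_a f_a(S_a)+\sum_j\varphi_j(d_j)$, where $d=\sum_a\mathbf 1_{S_a}$, in $\mathrm{poly}(r,m)$ steps. This is an instance of valuated matroid intersection [16]. The algorithm only adds, subtracts and compares values, so it also handles lexicographic objectives.

For a cost vector $y$, let $D_i(y)$ be the family of bundles maximizing $v_i(S)-y(S)$. Buyer $i$'s demand at prices $p$ is $D_i(c_i(p))$, where $c_i(p)=(c_{ij}(p_j))_j$. For small $\gamma>0$, the family $D_i(y+\gamma\delta)$ consists of the members of $D_i(y)$ that minimize $\delta(S)$.

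The next two lemmas concern one buyer, so we drop the index $i$. They are variants of standard properties, such as the law of aggregate demand [14].

**Lemma 3 (comparison).** Let $S\in D(y)$, $S'\in D(y')$, $\theta\ge0$ and $T=\{j:y_j-y'_j>\theta\}$. Then $|S\cap T|\le|S'\cap T|$.

*Proof.* Put $\delta=y-y'$. First consider bundles $X,X'$ in one demand family, where $X$ minimizes $\delta$ over the family or $X'$ maximizes it. We claim $|X\cap T|\le|X'\cap T|$.

Otherwise take a counterexample with $|X\triangle X'|$ minimum, and choose $j\in(X\setminus X')\cap T$. By (1), both $X-j+k$ and $X'+j-k$ are in the family. Either extremality assumption gives $\delta_k\ge\delta_j>\theta$, so $k\in T$. Keep the extremal bundle and replace the other by its exchanged version. This gives a closer counterexample, which proves the claim.

Now move along $y'+t\delta$ for $0\le t\le1$. Demand is constant between finitely many breakpoints. Just after any point, it consists of the $\delta$-minimizers of the demand at that point. Just before, it consists of the $\delta$-maximizers. By the claim, the number of demanded items in $T$ cannot increase at any transition. ∎

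**Lemma 4 (splicing).** Let $y\le y'$, $T=\{j:y_j<y'_j\}$ and $S'\in D(y')$.

(a) Some $X\in D(y)$ satisfies $X\setminus T\subseteq S'$.

(b) If $S\in D(y)$ and $|S\cap T|=|S'\cap T|$, then
$$(S\cap T)\cup(S'\setminus T)\in D(y)\quad\text{and}\quad(S'\cap T)\cup(S\setminus T)\in D(y').$$

*Proof.* (a) Choose $X\in D(y)$ closest to $S'$. If $j\in X\setminus(S'\cup T)$, then (1) gives $k$ with
$$v(X-j+k)-v(X)\ge v(S')-v(S'+j-k)\ge y'_k-y'_j\ge y_k-y_j.$$
So $X-j+k$ is a closer member of $D(y)$, a contradiction.

(b) Let $a=|S\cap T|$ and $y^t=y+t(y'-y)$ for $0\le t\le 1$. By Lemma 3, every bundle in $D(y^t)$ has at most $a$ items of $T$ if $t>0$, and at least $a$ if $t<1$. So the family $\mathcal E_t$ of bundles in $D(y^t)$ with exactly $a$ items of $T$ is always nonempty.

Exchange an item $j\notin T$ between two members of $\mathcal E_t$. Its partner $k$ is not in $T$, since otherwise counts $a+1$ and $a-1$ would both occur in $D(y^t)$. Repeating such exchanges shows that
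$$X,X'\in\mathcal E_t\ \Longrightarrow\ (X\cap T)\cup(X'\setminus T)\in\mathcal E_t.\tag{2}$$

Let $\mathcal F_t=\{X\setminus T:X\in\mathcal E_t\}$. For $t'$ near $t$ we have $\mathcal E_{t'}\subseteq\mathcal E_t$, so $\mathcal F_{t'}\subseteq\mathcal F_t$. Conversely, take $X\in\mathcal E_{t'}$ and $F\in\mathcal F_t$. By (2), $(X\cap T)\cup F$ ties with $X$ at $y^t$. Their utility difference does not depend on $t$, so $F\in\mathcal F_{t'}$.

Thus $\mathcal F_t$ is locally constant, and $\mathcal F_0=\mathcal F_1$. Apply (2) at $t=0$ and at $t=1$. ∎

## 3. A rationed clock auction

In Sections 3 and 4, prices lie in a box $\prod_j[l_j,h_j]$ on which all costs are continuous and strictly increasing. We allow $l_j=h_j$. Set

$$K=10m^2n,\qquad Q=K+5mn=\Big(1+\frac1{2m}\Big)K.$$

Each buyer will buy $K$ bundles, and each item has a target supply of $Q$ units. Define
$$V_i(x)=\max\Big\{\sum_{a=1}^Kv_i(S_a):\ \sum_{a=1}^K\mathbf 1_{S_a}=x\Big\},\qquad x\in\{0,\dots,K\}^J.$$
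This function is M♮-concave by (F2). It can be evaluated by (F4), giving first priority to minimizing $\sum_j|d_j-x_j|$.

The auction takes two inputs for each item $j$:

- a finite grid $G_j\subseteq[l_j,h_j]$ containing both endpoints;
- positive weight functions $w_{ij}(z)$, constant on every interval $[g,g^+)$ between consecutive grid points.

**Clocks.** The clock of item $j$ consists of a grid point $g$ and integer *rations* $r_1,\dots,r_n$. Initially $g=l_j$ and all rations are $K+1$. If $g<h_j$, buyer $i$'s charge for $x$ units is the convex function
$$C_{ij}(x)=c_{ij}(g)\,x+\big(c_{ij}(g^+)-c_{ij}(g)\big)(x-r_i)_+,\qquad x\in\mathbb Z.$$
If $g=h_j$, the clock is *finished* and $C_{ij}(x)=c_{ij}(h_j)\,x$.

A *tick* decreases by one a ration $r_i$ for which $r_i/w_{ij}(g)$ is largest. If all rations are then zero, the clock moves to $g^+$ and resets them to $K+1$. This reset does not change any charge for $0\le x\le K$.

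**The auction.** Each buyer holds a maximizer $x_i$ of $V_i(x)-\sum_jC_{ij}(x_j)$. Initially this is $K$ copies of a bundle demanded at prices $l$. Let $X_j=\sum_ix_{ij}$. While some unfinished clock $j$ has $X_j>Q$, tick it and update the affected buyer using the next lemma.

**Lemma 5.** Suppose a buyer holding $x$ has her ration of $j$ decreased. Then one of the vectors $x-e_j+e_k$, with $k\in J\cup\{0\}$, is optimal for her new charges. (The choice $k=j$ gives $x$ itself.)

*Proof.* Let $r$ be the old ration and $f$ the old objective. The new objective $f'$ subtracts a positive constant from $f$ at exactly those vectors whose $j$th coordinate is at least $r$. Both objectives are M♮-concave.

If $x_j<r$, then $x$ remains optimal. If $x_j>r$, then $x$ remains locally optimal, hence optimal by (F1).

Suppose $x_j=r$, and let $x'$ maximize $f'$. If $x'_j\ge r$, then $f'(x)\ge f'(x')$. Otherwise, (1) and the optimality of $x$ for $f$ give $k\ne j$ with $f(x-e_j+e_k)\ge f(x')$. At both of these vectors, $f'=f$. ∎

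So a tick of clock $j$ lowers $X_j$ by at most one and lowers no other total. The auction stops after at most $n(K+1)\sum_j|G_j|$ ticks. At that point,

$$X_j\ge Q\ \text{ if clock $j$ has ever ticked},\qquad X_j\le Q\ \text{ if it is unfinished}.\tag{3}$$

**Reports.** Apply (F3) to $V_i$ and $-\sum_jC_{ij}$ at $x_i$. We obtain a cost vector $y_i$ with two properties:

- the $K$ bundles attaining $V_i(x_i)$ all belong to $D_i(y_i)$;
- each $y_{ij}$ lies between the left and right slopes of $C_{ij}$ at $x_{ij}$.

By (F1), these conditions are polynomially many bounds and difference constraints. The Bellman–Ford algorithm therefore finds such a $y_i$.

Buyer $i$ *reports* $\tau_{ij}=c_{ij}^{-1}(y_{ij})$, which exists by continuity. Thus

$$x_i\text{ is a sum of $K$ bundles in }D_i(c_i(\tau_i)).\tag{4}$$

For a finished clock, $\tau_{ij}=h_j$. For an unfinished clock,

$$g\le\tau_{ij}\le g^+,\qquad \tau_{ij}>g\Rightarrow x_{ij}\ge r_i,\qquad \tau_{ij}<g^+\Rightarrow x_{ij}\le r_i.\tag{5}$$

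The key property is that, at every price level, the buyers reporting above that level receive at least their weighted share, up to rounding.

**Lemma 6.** Fix $j$ and $z\in[l_j,h_j)$. Put
$$A=\{i:\tau_{ij}>z\},\qquad \sigma=\frac{\sum_{i\in A}w_{ij}(z)}{\sum_iw_{ij}(z)}.$$
Then
$$\sum_{i\in A}x_{ij}\ge Q\sigma-n,\qquad \sum_{i\notin A}x_{ij}\le Q(1-\sigma)+n.$$

*Proof.* If the clock never ticked, then $x_{ij}\le K<r_i$ for all $i$, so all reports equal $l_j$. Hence $A\neq\emptyset$ implies $X_j\ge Q$. If the clock is finished, all reports equal $h_j$. Hence $A\ne[n]$ implies $X_j\le Q$. This settles the cases $A=[n]$ and $A=\emptyset$.

In the remaining case, $X_j=Q$, so the two claimed inequalities are equivalent. Also $g\le z<g^+$, so $w_i:=w_{ij}(z)=w_{ij}(g)$.

Let $\lambda=\max_ir_i/w_i$ at the end of the auction. For $i\notin A$, (5) gives $x_{ij}\le r_i\le\lambda w_i$.

For $i\in A$, (5) gives $r_i\le x_{ij}\le K$, so this ration was decreased at the current grid point. Just before its last decrease, its ratio was the largest. The largest ratio has not increased since, so $(r_i+1)/w_i\ge\lambda$. Therefore $x_{ij}\ge\lambda w_i-1$.

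If $\lambda\sum_iw_i\ge Q$, summing over $A$ proves the first inequality. Otherwise, summing over its complement proves the second. ∎

## 4. Exact prices for continuous costs

**Theorem 7.** There is a unique $p^*$ in the box with the following two properties.

**(A)** There are bundles $S_i^*\in D_i(c_i(p^*))$ such that every item with $p_j^*<h_j$ belongs to at most one of them.

**(B)** Every nonempty $T\subseteq\{j:p_j^*>l_j\}$ satisfies
$$\sum_i\ \max_{S\in D_i(c_i(p^*))}|S\cap T|\ \ge\ |T|+1.$$

The vector $p^*$ and bundles as in (A) can be computed in $\mathrm{poly}(n,m)$ steps.

### 4.1 Existence

This limit argument is not part of the algorithm. Run the auction with all weights equal to $1$, on grids whose mesh tends to zero. Pass to a subsequence along which all $nK$ bundles are fixed and the final grid points converge to some $p^*$.

Each $\tau_i$ also converges to $p^*$. By (4) and continuity, all the bundles are demanded at $p^*$. By (3), $X_j\ge Q$ if $p_j^*>l_j$, and $X_j\le Q$ if $p_j^*<h_j$.

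The left side of (B) is an integer that is at least $X(T)/K>|T|$. This proves (B).

For (A), let $\mathcal D$ be the Minkowski sum of the families $D_i(c_i(p^*))$, and put
$$\Phi(x)=\sum_{j:\,p_j^*<h_j}(x_j-1)_+.$$
The vector $\bar x=X/K$ lies in the convex hull of $\mathcal D$, and $\Phi(\bar x)\le1/2$.

Let $d$ minimize $\Phi$ over $\mathcal D$. By (F3), there is $y$ such that $d$ minimizes $y\cdot x$ over $\mathcal D$ and minimizes $\Phi(x)-y\cdot x$ over $\mathbb Z^J$. The latter function is separable and linear between integers, so $d$ also minimizes it over $\mathbb R^J$. Adding the two comparisons with $\bar x$ gives $\Phi(d)\le\Phi(\bar x)<1$. Hence $\Phi(d)=0$, which is (A).

### 4.2 The algorithm

Let $\alpha=n/Q$. Let $R$ be the least odd integer that is at least $2\alpha^{-2}\lceil\log_2n\rceil$, so $R=O(m^4\log n)$.

> Start with $G_j=\{l_j,h_j\}$. For $s=1,\dots,R$:
>
> 1. Run the auction from its initial state with weights
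> $$w_{ij}^s(z)=(1+\alpha)^{\#\{s'<s\,:\ \tau_{ij}^{s'}>z\}}.$$
> Call its quantities $x_{ij}^s$ and its reports $\tau_{ij}^s$.
> 2. Add every report $\tau_{ij}^s$ to $G_j$.
>
> Return $\hat p_j=\max_i\operatorname{median}(\tau_{ij}^1,\dots,\tau_{ij}^R)$.

All earlier reports are grid points, so the weights are constant on grid intervals, as required. Each grid has at most $2+nR$ points. There are $O(mn^2KR^2)$ ticks in total, and each takes polynomially many steps.

### 4.3 Correctness

Let $p^*$ satisfy (A) and (B). We prove $\hat p=p^*$, which also proves uniqueness. Write $\mathbb E$ for the average over the $R$ rounds.

**Regret at every level.** Fix $j$ and $z\in[l_j,h_j)$. Let $\sigma_s$ be the share in Lemma 6 in round $s$, and let $F_i=\mathbb E\,\mathbf 1[\tau_{ij}>z]$. Round $s$ multiplies the total weight at $z$ by $1+\alpha\sigma_s$. So for every $i$,
$$(1+\alpha)^{RF_i}\le n\exp\Big(\alpha\sum_s\sigma_s\Big).$$
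Using $\ln(1+\alpha)\ge\alpha-\alpha^2/2$, we get
$$\mathbb E\,\sigma\ \ge\ F_i-\frac\alpha2-\frac{\ln n}{\alpha R}\ \ge\ F_i-\alpha.$$
Since $Q\alpha=n$, Lemma 6 gives
$$\mathbb E\sum_{i:\,\tau_{ij}>z}x_{ij}\ge Q\max_iF_i-2n,\qquad \mathbb E\sum_{i:\,\tau_{ij}\le z}x_{ij}\le Q\min_i(1-F_i)+2n.$$

Define
$$U_j=\max_i\mathbb E\,\mathbf 1[\tau_{ij}>p_j^*],\qquad L_j=\min_i\mathbb E\,\mathbf 1[\tau_{ij}<p_j^*].$$
Use the first inequality at $z=p_j^*$. Use the second at the largest point of the final grid that is strictly below $p_j^*$. This yields

$$\mathbb E\sum_{i:\,\tau_{ij}>p_j^*}x_{ij}\ \ge\ QU_j-2n,\tag{6}$$

$$\mathbb E\sum_{i:\,\tau_{ij}<p_j^*}x_{ij}\ \le\ QL_j+2n.\tag{7}$$

If $p_j^*=h_j$, then $U_j=0$ and (6) holds trivially. If $p_j^*=l_j$, then $L_j=0$ and (7) holds trivially.

**Few reports are too high.** Costs are strictly increasing, so the set $\{j:\tau_{ij}>p_j^*\}$ is exactly where $c_i(\tau_i)$ exceeds $c_i(p^*)$. Apply Lemma 3 to each bundle in (4) and the bundle $S_i^*$ from (A). In every round,
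$$\sum_{j:\,\tau_{ij}>p_j^*}x_{ij}\ \le\ K\sum_{j\in S_i^*}\mathbf 1[\tau_{ij}>p_j^*].$$
Sum over buyers and average over rounds. An item with $U_j>0$ has $p^*_j<h_j$ and so lies in at most one $S_i^*$. The right side is therefore at most $K\sum_jU_j$. With (6), this gives $(Q-K)\sum_jU_j\le2mn$. Hence

$$U_j\le 2/5\quad\text{for all }j.\tag{8}$$

**Some buyer's reports are rarely too low.** Let $L_{\max}=\max_jL_j$. Choose $Y_i\in D_i(c_i(p^*)-\gamma L)$, with $\gamma>0$ so small that $Y_i\in D_i(c_i(p^*))$.

For $0\le\theta<L_{\max}$, the set $T_\theta=\{j:L_j>\theta\}$ is a nonempty subset of $\{j:p^*_j>l_j\}$. By Lemma 3, $Y_i$ maximizes $|S\cap T_\theta|$ over $D_i(c_i(p^*))$. So (B) gives $\sum_i|Y_i\cap T_\theta|\ge|T_\theta|+1$. Integrating over $\theta$,
$$\sum_iL(Y_i)\ \ge\ \sum_jL_j+L_{\max}.$$

Lemma 3 and (4) also give, in every round,
$$\sum_{j:\,\tau_{ij}<p_j^*}x_{ij}\ \ge\ K\sum_{j\in Y_i}\mathbf 1[\tau_{ij}<p_j^*].$$
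Summing, averaging and using (7),
$$K\Big(\sum_jL_j+L_{\max}\Big)\ \le\ Q\sum_jL_j+2mn.$$
Thus $\big(K-m(Q-K)\big)L_{\max}\le2mn$. The coefficient on the left is $5m^2n$, so

$$L_j\le 2/5\quad\text{for all }j.\tag{9}$$

By (8), every buyer's median report for $j$ is at most $p_j^*$. By (9), some buyer's median report is at least $p_j^*$. Therefore $\hat p=p^*$.

Finally, (F4) finds bundles as in (A): maximize total utility at $p^*$ and, subject to that, minimize $\Phi$. This proves Theorem 7. ∎

## 5. Budgets and jumps: proof of Theorem 1

### 5.1 The algorithm

For each item we maintain a current piece $I_j$, initially the first one. Write $[l_j,h_j]$ for its closure and $\bar c_{ij}$ for the continuous extension of the cost to that closure. A *phase* proceeds as follows.

1. Apply Theorem 7 to the current box and the costs $\bar c$. Call the result $p$. Put $y_i=\bar c_i(p)$, and let $\mathcal D=\sum_iD_i(y_i)$ be the Minkowski sum, an M♮-convex set. Set $M=\{j:p_j\notin I_j\}$.
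2. If some $j\in M$ has $p_j=h_j$, advance $I_j$ to the next piece and start a new phase. If $I_j$ was the last piece, report that there is no equilibrium.
3. Let $\mathcal D_M$ be the set of minimizers of $d(M)$ over $\mathcal D$. Let $Z=M\cup\{j:p_j>0\}$. Find $d\in\mathcal D_M$ that minimizes the *overload* $\sum_j(d_j-1)_+$ and, subject to that, maximizes $d(Z)$. Write $d=\sum_i\mathbf 1_{S_i}$ with $S_i\in D_i(y_i)$.
4. If some $d_j\ge2$, add $j$ to $M$ and return to line 2.
5. If $d_j=1$ for all $j\in Z$, return $(p,M)$. Otherwise report that there is no equilibrium.

Line 3 is one lexicographic application of (F4).

**Termination.** We show that line 4 always adds a new item. Suppose instead that $j\in M$ and $d_j\ge2$. Line 2 was passed, so (A) gives $d^0\in\mathcal D$ with $d^0\le1$ on $M$. By exchange, $d-e_j+e_k\in\mathcal D$ for some $k$ with $k=0$ or $d_k<d^0_k$.

Minimality of $d(M)$ forces $k\in M$, so $d_k=0$. The new vector lies in $\mathcal D_M$ and has smaller overload, a contradiction.

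Thus each phase executes line 3 at most $m+1$ times. There are at most $N$ phases.

### 5.2 The lower bounds and negative answers are correct

Suppose an equilibrium exists, and fix any one, with prices $p'$ and bundles $S_i'$. Let $y_i'=c_i(p')$. We prove by induction over the phases that

$$p_j'\in I_j\ \text{ or }\ p_j'>h_j,\qquad\text{for every }j.\tag{10}$$

This holds initially. While it holds, $y_{ij}'-y_{ij}$ has the same sign as $p_j'-p_j$, for all $i$ and $j$.

**Claim 1: $p\le p'$.** The set $T=\{j:p_j>p_j'\}$ is contained in $\{j:p_j>l_j\}$. By Lemma 3,
$$\sum_i\max_{S\in D_i(y_i)}|S\cap T|\ \le\ \sum_i|S_i'\cap T|\ \le\ |T|.$$
So $T$ is empty by (B).

Put $M'=\{j:p_j'>p_j\}$.

**Claim 2: $M\subseteq M'$ throughout the phase.** After line 1 this follows from (10). Suppose that $M\subseteq M'$ and that line 4 selects an item $j\notin M'$.

For small $\gamma>0$, the vector $y_i+\gamma\mathbf 1_M+\gamma^2\mathbf 1_{M'}$ is at most $y_i'$, with strict inequality exactly on $M'$. By Lemma 4(a), some bundle $Y_i$ demanded at this vector has $Y_i\setminus M'\subseteq S_i'$. Let $\hat d=\sum_i\mathbf 1_{Y_i}$. For small $\gamma$:

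- $\hat d\in\mathcal D_M$;
- $\hat d$ minimizes the total on $M'$ over $\mathcal D_M$;
- $\hat d\le1$ outside $M'$.

Since $d_j\ge 2>\hat d_j$, exchange gives $k$ such that both $d-e_j+e_k$ and $\hat d+e_j-e_k$ lie in $\mathcal D$. The two minimality properties of $\hat d$ force first $k\notin M$ and then $k\notin M'$. Hence $k=0$ or $d_k<\hat d_k\le1$. So $d-e_j+e_k$ lies in $\mathcal D_M$ and has smaller overload than $d$, a contradiction.

By Claim 2, an item selected in line 2 has $p_j'>h_j$. So a next piece exists, and (10) is preserved.

**Claim 3: line 5 returns $(p,M)$.** At line 5 the bundles $S_i$ are disjoint. Every item of $M'$ has a positive price in $p'$ and is sold there. By Lemma 3,
$$|M'|=\sum_i|S_i'\cap M'|\ \le\ \sum_i|S_i\cap M'|\ \le\ |M'|.$$
Lemma 3 applies to each buyer separately, so $|S_i'\cap M'|=|S_i\cap M'|$ for every $i$. By Lemma 4(b), the bundles $(S_i\cap M')\cup(S_i'\setminus M')$ belong to $D_i(y_i)$.

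These bundles are disjoint and cover $M'$. They also cover $Z\setminus M'$, where $p_j'=p_j>0$. Their sum agrees with $d$ on $M$, so it lies in $\mathcal D_M$. By the choice of $d$, we get $d(Z)=|Z|$.

Hence the algorithm never wrongly reports nonexistence. Claims 1 and 2 give part 1 of Theorem 1.

### 5.3 Constructing an equilibrium

Now assume only that the algorithm returned $(p,M)$. If $M=\emptyset$, then $p_j\in I_j$ for all $j$, so $y_i=c_i(p)$. Then $p$ and the $S_i$ form an equilibrium.

Suppose $M\ne\emptyset$. By line 2, $p_j<h_j$ on $M$. Each $S_i$ minimizes $|S\cap M|$ over $D_i(y_i)$. So there is $\lambda>0$ with
$$S_i\in D_i(y_i+\lambda\mathbf 1_M)\quad\text{for all }i.$$
By (F1), we can read off such a $\lambda$ from $O(nm^2)$ linear inequalities.

For $j\in M$, let $\Delta_{ij}(e)=\bar c_{ij}(p_j+e)-y_{ij}$. Using the inverse oracles, choose $\varepsilon_0\in(0,\varepsilon]$ with $p_j+\varepsilon_0\le h_j$ and $\Delta_{ij}(\varepsilon_0)<\lambda$ for all $i$ and all $j\in M$. Then choose $\varepsilon_0>\varepsilon_1>\dots>\varepsilon_m>0$ such that
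$$\max_{i,\,j\in M}\Delta_{ij}(\varepsilon_{t+1})\ <\ \min_{i,\,j\in M}\Delta_{ij}(\varepsilon_t).\tag{11}$$
To obtain $\varepsilon_{t+1}$, invert every $\Delta_{ij}$ at half the right side and take the smallest result.

Apply Theorem 7 to the box $[\,p+\varepsilon_m\mathbf 1_M,\ p+\varepsilon_0\mathbf 1_M\,]$. This box lies inside $\prod_jI_j$, so $\bar c=c$ on it. We obtain prices $q$ and bundles $Y_i$ as in (A).

**No item of $M$ reaches its upper bound.** Suppose $q_j-p_j=\varepsilon_0$ for some $j$. There are only $m-1$ other items, so one of the $m$ open intervals $(\varepsilon_{t+1},\varepsilon_t)$ contains no increment $q_k-p_k$.

The set $T=\{k:q_k-p_k\ge\varepsilon_t\}$ is nonempty, and its items are strictly above their lower bounds. Let $\theta$ be the left side of (11). For every buyer,
$$T=\{k:c_{ik}(q_k)-y_{ik}>\theta\}.$$
By Lemma 3, every bundle that buyer $i$ demands at $q$ has at most $|S_i\cap T|$ items of $T$. These numbers sum to at most $|T|$, contradicting (B).

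By (A), each item of $M$ therefore lies in at most one $Y_i$.

**Splicing the allocations.** We have $y_i\le c_i(q)\le y_i+\lambda\mathbf 1_M$, with both inequalities strict exactly on $M$. The bundle $S_i$ is demanded at both ends. Two applications of Lemma 3 give $|Y_i\cap M|=|S_i\cap M|$. Since the $S_i$ partition $M$, so do the $Y_i$.

By Lemma 4(b), the bundles
$$(Y_i\cap M)\cup(S_i\setminus M)$$
are demanded at $q$. They are disjoint and cover $Z$, which is the set of items with $q_j>0$. So they form an equilibrium with the required prices. The number of steps does not depend on $\varepsilon$. This proves Theorem 1. ∎

## 6. Consequences

**Proof of Corollary 2.** First suppose that all budgets are finite, and put $P=\max b_{ij}$. No equilibrium price exceeds $P$, because an item with a positive price must be sold. Set $v_i(S)=\min(1,|S|)$ and
$$c_{ij}(z)=\begin{cases}1-\dfrac{u_{ij}(z)}{1+|u_{ij}(z)|},&z\le b_{ij},\\[2mm]3+z,&z>b_{ij}.\end{cases}$$
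The value $u_{ij}(0)=+\infty$, used in [6] for return-on-investment buyers, is mapped to cost $0$. There are at most $m(n+1)$ pieces.

This transformation preserves each buyer's best choices among the single items and the empty bundle. Costs are nonnegative and can vanish only at price zero. So an optimal bundle with several items can be reduced to its cheapest item by discarding only items of price zero. The two markets therefore have the same equilibrium prices, and Theorem 1 applies.

Now suppose $b_{ij}=\infty$. If $u_{ij}$ becomes nonpositive, replace $b_{ij}$ by the least price at which it does. This leaves demand unchanged. If infinite budgets remain, substitute $z\mapsto z/(1+z)$, which maps $[0,\infty]$ onto $[0,1]$, and use the limiting utilities at $1$. The original equilibria are the new equilibria with all prices below $1$. By Theorem 1, these exist exactly when the algorithm returns a vector with all $p_j<1$. In that case, choosing a small enough tolerance in the new coordinates gives any prescribed tolerance in the old ones. ∎

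**Per-item budgets with gross substitutes.** For $z>b_{ij}$, put
$$c_{ij}(z)=\max\{c_{ij}(b_{ij}),\ v_i(\{j\})-v_i(\emptyset)\}+1+z.$$
Gross substitutes valuations are submodular, so buyer $i$ never demands $j$ at such a price. Thus Theorem 1 handles multi-item buyers with finite per-item budgets, and costs continuous up to those budgets, in $\mathrm{poly}(n,m)$ steps.

**Several copies of a good.** Suppose valuations are M♮-concave in the quantities. List the copies as separate items with identical costs; the induced valuations satisfy (1). Parts 1 and 2 of Theorem 1 determine $(p,M)$ uniquely, so $(p,M)$ is invariant under permuting identical copies. The box in Section 5.3 is then invariant too, and so is $q$, by uniqueness in Theorem 7. Identical copies therefore receive the same price. The running time is polynomial in $n$, $N$ and the total number of copies.

**Bit complexity.** Suppose the valuations and $\varepsilon$ are rational, and the costs are piecewise linear or piecewise linear-fractional with rational data. Then all numbers in the algorithm have polynomial length.

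Indeed, each Bellman–Ford label is a sum of at most $m$ valuation differences and at most one cost of an earlier grid point. So each report depends on at most one earlier grid point, through a composition of linear-fractional maps. Encoding lengths thus grow only additively per round. The same is true of the sequence $\varepsilon_t$. The weights have polynomial length, and (F4) only adds, subtracts and compares. For these inputs, the algorithm is also strongly polynomial in the sense that requires polynomial space.

**Why the allocation may depend on $\varepsilon$.** Take two items and three unit-demand buyers with budgets $5$, $5$ and $1$. All utilities are $10-z$, except that $u_{22}(z)=10-f(z)$, where $f$ is continuous and strictly increasing with $f(1)=1$. The minimum equilibrium prices are $(1+,1+)$, and buyers 1 and 2 receive the items.

Giving item 2 to buyer 2 requires $f(p_2)\le p_1\le p_2$. The opposite allocation requires $p_2\le p_1\le f(p_2)$.

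Answer any finite sequence of queries as if $f(z)=z$. For small $\delta$, the answers are consistent both with $f(z)<z$ and with $f(z)>z$ throughout $(1,1+\delta)$. So no algorithm making finitely many queries can always name an allocation that works for arbitrarily small $\varepsilon$. This is why part 2 of Theorem 1 takes $\varepsilon$ as an input.

## References

1. S. Alaei, K. Jain, A. Malekian. Competitive equilibria in two-sided matching markets with general utility functions. *Operations Research* 64, 2016. arXiv:1006.4696.
2. A. Alkan. Equilibrium in a matching market with general preferences. In *Equilibrium and Dynamics: Essays in Honour of David Gale*, 1992.
3. A. Alkan, G. Demange, D. Gale. Fair allocation of indivisible goods and criteria of justice. *Econometrica* 59, 1991.
4. H. Aziz. A deterministic polynomial-query protocol for envy-free cake cutting. arXiv:2611.30002, 2026.
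5. E. Balkanski, C. En, Y. Faenza. An algorithm for the assignment game beyond additive valuations. arXiv:2406.13620, 2024.
6. N. Chen, X. Deng, A. Ghosh. Competitive equilibria in matching markets with budgets. arXiv:1004.2565, 2010.
7. G. Demange, D. Gale. The strategy structure of two-sided matching markets. *Econometrica* 53, 1985.
8. G. Demange, D. Gale, M. Sotomayor. Multi-item auctions. *Journal of Political Economy* 94, 1986.
9. P. Dütting, M. Henzinger, I. Weber. Bidder optimal assignments for general utilities. *Theoretical Computer Science* 478, 2013.
10. P. Dütting, M. Henzinger, I. Weber. An expressive mechanism for auctions on the web. *ACM Transactions on Economics and Computation* 4(1), 2015.
11. T. Fleiner, R. Jagadeesan, Z. Jankó, A. Teytelboym. Trading networks with frictions. *Econometrica* 87, 2019.
12. Y. Freund, R. Schapire. A decision-theoretic generalization of on-line learning and an application to boosting. *Journal of Computer and System Sciences* 55, 1997.
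13. S. Fujishige, Z. Yang. A note on Kelso and Crawford's gross substitutes condition. *Mathematics of Operations Research* 28, 2003.
14. J. Hatfield, P. Milgrom. Matching with contracts. *American Economic Review* 95, 2005.
15. A. Kelso, V. Crawford. Job matching, coalition formation, and gross substitutes. *Econometrica* 50, 1982.
16. K. Murota. Valuated matroid intersection I: optimality criteria; II: algorithms. *SIAM Journal on Discrete Mathematics* 9, 1996.
17. K. Murota. *Discrete Convex Analysis*. SIAM, 2003.
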